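\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Stone}{\mathit{Stone}}
\newcommand{\negp}{\overline p}
\newcommand{\negr}{\overline r}
\newcommand{\negx}{\overline x}

\title{A Smaller Stone in the Pool}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buss and Ko{\l}odziejczyk proved that the Stone formulas with $N$ vertices
and $m$ stones have pool refutations of size $O(Nm^3)$ and regRTI
refutations of size $O(N^3m^4)$. We obtain both theorems from one explicit
decision tree. The proof is short and self-contained, and it lowers the
regRTI bound to $O(Nm^3)$, which is optimal up to a constant factor.
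\end{abstract}

\maketitle

\begin{flushright}
{\it Begin at the beginning, \dots\ and go on till you come to the end: then stop.}\\
{\sl Alice's Adventures in Wonderland}\\
Lewis Carroll
\end{flushright}

\section{Introduction}\label{sec:intro}

A DPLL search with clause learning can be translated efficiently into
resolution~\cite{BKS}, and the converse holds if the search may
restart~\cite{PD}. As far as we know, the converse without restarts is
still open. The question is usually studied through pool
resolution~\cite{VG} and through regular resolution trees with input lemmas,
or regRTI~\cite{BHJ}. Upper bounds for regRTI carry over to proof search:
a regRTI refutation can be simulated, with polynomial overhead, by a
non-greedy DPLL search that learns clauses and never restarts~\cite{BHJ}.

Both systems simulate regular resolution, so a formula separating them from
resolution must be hard for regular resolution. Alekhnovich, Johannsen,
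Pitassi and Urquhart~\cite{AJPU} found two families with short resolution
refutations and no short regular ones, the guarded graph formulas and the
Stone formulas. Urquhart~\cite{Urq} added the guarded pebbling formulas.
Bonet, Buss and Johannsen~\cite{BBJ} gave short regRTI refutations of the
two guarded families, and Buss and Ko{\l}odziejczyk~\cite{BK} did the same
for the Stone formulas. Later work simplified the lower bound for regular
resolution~\cite{VEJN} and proposed new candidates for a
separation~\cite{BT}. We know of no other proof of the upper bounds
of~\cite{BK}.

There are two constructions in~\cite{BK}. The first is direct and gives pool
refutations, but it uses degenerate inferences and lemmas that are not input
lemmas. The second gives regRTI refutations and is much harder. It grows the
refutation adaptively, maintains an invariant on partial pebblings of the
graph, and closes each branch by decomposing the pebbled vertices into
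overlapping subgraphs. We show that a variant of the first construction
already gives regRTI refutations, so that none of this machinery is needed.

We now fix the definitions, which agree with those of~\cite{BK}, and state
the results. Clauses are sets of literals, written as lists. A clause
\emph{mentions} the variable~$x$ if it contains $x$ or~$\negx$.

\begin{defi}[\cite{AJPU}]
Let $G$ be a directed acyclic graph on $\{1,\ldots,N\}$ whose only sink
is~$1$ and whose sources are $n+1,\ldots,N$. Each vertex $i\le n$ has
exactly two predecessors $i'$ and~$i''$, where $i<i'<i''$. Let $m\ge N$.
The variable $p_{i,j}$ says that vertex~$i$ carries stone
$j\in\{1,\ldots,m\}$. The variable $r_j$ says that stone~$j$ is red; a stone
that is not red is \emph{blue}. Put
\[
P_i \;=\; p_{i,1},\ldots,p_{i,m}
\qquad\text{and}\qquad
L_{i,j} \;=\; \negp_{i,j},\,r_j .
\]
The formula $\Stone(G,m)$ consists of:
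\begin{itemize}
\item the clauses $P_i$, for all $i$;
\item the \emph{source clauses} $L_{i,j}$, for $i>n$ and all $j$;
\item the \emph{sink clauses} $\negp_{1,j},\negr_j$, for all $j$;
\item the \emph{induction clauses}
$\negp_{i',j'},\negr_{j'},\negp_{i'',j''},\negr_{j''},\negp_{i,j},r_j$,
for $i\le n$ and $j\notin\{j',j''\}$.
\end{itemize}
\end{defi}

\begin{defi}
Suppose that $\negx\notin A$ and $x\notin B$. If $x\in A$ and $\negx\in B$,
then \emph{resolution} on~$x$ infers
$(A\setminus\{x\})\cup(B\setminus\{\negx\})$ from $A$ and~$B$. Two more
liberal rules agree with resolution in this case, and also apply when
$x\notin A$ or $\negx\notin B$. Then \emph{w-resolution} infers the clause
given by the same expression, and \emph{degenerate resolution} infers a
premise that does not mention~$x$.
\end{defi}

Trees are ordered and have their root at the bottom. Their \emph{size} is
the number of nodes.

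\begin{defi}[\cite{BHJ,VG}]
A \emph{regRTL refutation} of~$\Gamma$ is a binary tree of clauses such that:
\begin{enumerate}
\item[(a)] the root is the empty clause, and each inner node is inferred from
its children by resolution;
\item[(b)] the tree is \emph{regular}, that is, no branch resolves twice on
the same variable;
\item[(c)] each leaf is either a member of~$\Gamma$ or a \emph{lemma}, that
is, a clause occurring earlier in the postorder of the tree.
\end{enumerate}
Allowing w-resolution in~(a) gives \emph{regWRTL}, and allowing degenerate
resolution gives \emph{pool resolution}. A subtree is an \emph{input
derivation} if each of its inner nodes has a child that is a leaf, and its
conclusion is then said to be \emph{learned}. A \emph{regRTI refutation} is
a regRTL refutation in which every lemma has been learned earlier in the
postorder.
\end{defi}

A regRTI refutation is thus also a regWRTL refutation and a pool refutation.
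Our main theorem therefore contains both main theorems of~\cite{BK}, which
give size $O(Nm^3)$ for regWRTL and pool resolution, and size $O(N^3m^4)$
for regRTI.

\begin{thm}\label{thm:main}
$\Stone(G,m)$ has a regRTI refutation of size $O(Nm^3)$.
\end{thm}

\begin{prop}\label{prop:lower}
If $N>1$, then every resolution, regWRTL or pool refutation of
$\Stone(G,m)$ has size $\Omega(Nm^3)$.
\end{prop}

Section~\ref{sec:trees} explains when a decision tree is a resolution
refutation. Section~\ref{sec:search} defines our decision tree, and
Section~\ref{sec:regrti} turns it into a regRTI refutation.

Several ideas are taken from earlier work. The choice of the clauses
$L_{i,j}$ as lemmas, and the observation that three derivations suffice to
learn one of them, come from~\cite[Section~2]{BK}. Learning by repetition
goes back to~\cite[Theorem~3.3]{BHJ}. From~\cite[Section~3]{BK} we take the
idea of a main branch that puts one fixed stone on the vertices $1,2,\ldots$
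in turn, with the lemmas derived on side branches.

The new idea is to look one vertex further. In~\cite[Section~3]{BK}, the
lemmas for vertex~$i$ are derived where a branch leaves the main branch
at~$i$, and this provides room for only one derivation of each. We derive
them where a branch leaves the main branch at $i-1$. The stone on $i-1$ has
no effect on these derivations, so it can serve as a counter: three
different stones on $i-1$ give three identical derivations of
every~$L_{i,j}$. The stone of the main branch is no longer a special case
either, which removes the need for w-resolution.

\section{Decision trees and resolution}\label{sec:trees}

Describing the refutation as a decision tree spares us from computing most
of its clauses. The correspondence is standard (see, for
example,~\cite{BHJ}). We need a form of it that deletes no part of the tree,
since a deleted part might contain the derivation of a lemma.

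\begin{defi}
A \emph{decision tree} is a finite binary tree in which each inner node
queries a variable, with the answer ``true'' leading left and ``false''
leading right. No branch queries a variable twice, and each leaf is labeled
by a clause that is falsified by the answers on its branch. The tree is
\emph{tight} if, above each of the two answers to each query of a
variable~$x$, some leaf mentions~$x$.
\end{defi}

\begin{lem}\label{lem:tight}
For a node $z$ of a tight decision tree, let $C_z$ be the set of literals
that occur in a leaf of the subtree rooted at~$z$ and whose variables are
queried strictly below~$z$. The clauses $C_z$ form a regular tree-like
resolution refutation of the leaf clauses, in which each inner node resolves
on the variable it queries.
\end{lem}

\begin{proof}
At a leaf, $C_z$ is the label, and at the root it is empty. Every literal
of~$C_z$ is falsified by the answers leading to~$z$. Suppose that $z$
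queries~$x$, and let $z_0$ and~$z_1$ be its children for the answers false
and true. By tightness, both $C_{z_0}$ and~$C_{z_1}$ mention~$x$. So
$C_{z_0}$ contains $x$ but not~$\negx$, and $C_{z_1}$ contains $\negx$ but
not~$x$. Since $x$ is not queried below~$z$, we have
$C_z=(C_{z_0}\setminus\{x\})\cup(C_{z_1}\setminus\{\negx\})$. Regularity
holds because no branch repeats a query.
\end{proof}

\section{The decision tree}\label{sec:search}

If $n=0$, then vertex~$1$ is a source. Resolving each $L_{1,j}$ with the
sink clause for~$j$, and the results with~$P_1$, gives a regular refutation
of size $O(m)$ without lemmas. So assume $n\ge1$. Vertex~$n$ has two
predecessors, whence $m\ge N\ge n+2$. Thus $m\ge3$, and $m\ge4$ if $n\ge2$.

We define a decision tree~$T$ by giving a procedure that makes queries and
halts at a falsified clause. It uses two operations.
\begin{itemize}
\item To \emph{find the stone on~$a$}, query $p_{a,1},p_{a,2},\ldots$ until
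one of them is true, and call that stone~$j_a$. If all $m$ are false, halt
at~$P_a$.
\item To \emph{test~$a$}, find the stone on~$a$, unless this was done before,
and then query~$r_{j_a}$, unless this was done before. The vertex~$a$ is
called red or blue according to the color of~$j_a$.
\end{itemize}
The procedure has three phases.

\medskip\noindent
\textbf{Phase 1.} Find the stones on the vertices $1,2,\ldots$ in turn, going
on from vertex~$t$ to vertex $t+1$ exactly when
\begin{equation}\label{eq:goon}
t<n,\qquad j_1=\cdots=j_{t-1}=1,\qquad\text{and}\qquad j_t\le 4 .
\end{equation}
From now on, $t$ denotes the vertex where this stops, and $(j_1,\ldots,j_t)$
is called the \emph{outcome}. Let $u\le t$ be the largest vertex with
$j_u=j_1$.

\medskip\noindent
\textbf{Phase 2.} Test $t,t-1,\ldots,u$ in this order, stopping at the first
blue vertex~$i$. If they are all red, halt at the sink clause
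$\negp_{1,j_1},\negr_{j_1}$.

\medskip\noindent
\textbf{Phase 3.} Test the predecessors $i'$ and~$i''$ of~$i$ in this order.
As soon as one of them, say~$a$, is blue, halt at $L_{a,j_a}$. If both are
red, halt at the induction clause for~$i$ and the stones
$j_{i'},j_{i''},j_i$.

\medskip
The last clause does belong to $\Stone(G,m)$, since the blue stone~$j_i$
differs from the red stones $j_{i'}$ and~$j_{i''}$. No query is repeated and
each leaf clause is falsified, so $T$ is a decision tree. We note two facts.
\begin{enumerate}
\item[(F1)] $t\le u+2$, because $j_1=\cdots=j_{t-2}=1$ by~\eqref{eq:goon}.
\item[(F2)] If Phase~3 halts at $L_{a,j_a}$, then $a>t$, because $a>i$ and
the vertices $i+1,\ldots,t$ are red.
\end{enumerate}

\begin{lem}\label{lem:Ttight}
The tree $T$ is tight.
\end{lem}

\begin{proof}
For each answer we give a way of continuing that ends at a leaf mentioning
the queried variable. For stones $j\ne k$, the \emph{$(j,k)$-continuation}
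finds the stone~$k$ in every later search for a stone, and answers every
later color query with red, except that it answers the query of~$r_j$ with
blue. Observe that, until the procedure halts, the only stone that can have
been found blue is the one that ended Phase~2.

\emph{Case 1: $p_{a,k}$ is answered false.} Answer false for the remaining
stones. The leaf is~$P_a$.

\emph{Case 2: a vertex $i$ receives the stone $j$ in Phase~1, or its
stone~$j$ is found blue in Phase~2.} Choose $k\notin\{j,j_1\}$ and follow
the $(j,k)$-continuation. In the first situation, the vertices
$i+1,\ldots,t$ all receive~$k$, so $u\le i$ and these vertices are red.
Hence in both situations Phase~2 stops at~$i$. Both predecessors of~$i$ are
then red, and the leaf is an induction clause containing $\negp_{i,j}$
and~$r_j$.

\emph{Case 3: the stone $k$ on a vertex $a$ is found red in Phase~2.} If
$a=u$, the answer leads directly to the sink clause, which
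contains~$\negr_k$. Otherwise $u<a\le t$, so $k\ne j_1$, and we follow the
$(j_1,k)$-continuation. None of $u+1,\ldots,t$ carries~$j_1$, so Phase~2
stops at~$u$, and the leaf is an induction clause for~$u$. It
contains~$\negr_k$ provided that some predecessor of~$u$ carries~$k$. A
predecessor greater than~$t$ does receive~$k$. If there is no such
predecessor, then by~(F1) the two predecessors are $u+1$ and $u+2=t$, and
one of these is~$a$.

\emph{Case 4: in Phase~3, a predecessor $a$ of $i$ receives the stone~$k$,
or the color of its stone~$k$ is answered.} If $k$ is now known to be blue,
the answer leads directly to the leaf $L_{a,k}$. Otherwise $k\neq j_i$, and
the $(j_i,k)$-continuation ends at an induction clause containing
$\negp_{a,k}$ and~$\negr_k$. Either leaf mentions both $p_{a,k}$ and~$r_k$.
\end{proof}

By Lemma~\ref{lem:tight}, we may now regard $T$ as a regular tree-like
resolution refutation. By~(F2), each of its leaves either belongs to
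$\Stone(G,m)$ or is a clause $L_{a,k}$ with $t<a\le n$, where $t$ is the
length of the outcome below that leaf. It remains to learn these clauses
before they are used.

\section{The regRTI refutation}\label{sec:regrti}

For $2\le i\le n$, $s\in\{2,3,4\}$ and $1\le j\le m$, rule~\eqref{eq:goon}
shows that
\[
\sigma_{i,s,j} \;=\; (\underbrace{1,\ldots,1}_{i-2},\,s,\,j)
\]
is an outcome of Phase~1. The clause $L_{i,j}$ will be learned above these
three outcomes. We first check that they come early enough.

\begin{lem}\label{lem:order}
In $T$, each $\sigma_{i,s,j}$ lies to the left of every outcome of length
$t<i$.
\end{lem}

\begin{proof}
Since true answers lead left, the outcomes appear from left to right in
lexicographic order. Consider an outcome of length $t<i$. As $t<n$, it
violates one of the last two conditions of~\eqref{eq:goon}. So either it has
an entry greater than~$1$ in a position at most $i-2$, or it is
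$(1,\ldots,1,j_{i-1})$ with $j_{i-1}>4$. In both cases it comes
after~$\sigma_{i,s,j}$.
\end{proof}

\subsection*{Learning the lemmas}
Fix $i$ and~$j$. After the outcome $\sigma_{i,s,j}$, Phase~2 begins by
querying~$r_j$, and the answer blue starts Phase~3 for the vertex~$i$. At
that point no stone has been found on $i'$ or~$i''$, and no color other
than that of~$j$ has been queried. The subtree $D$ above this answer is
therefore the same for $s=2,3,4$. It has three layers, whose conclusions can
be read off from Lemma~\ref{lem:tight}.
\begin{enumerate}
\item For distinct $j,j',j''$, let $D(j',j'')$ be the subtree rooted at the
query of~$r_{j''}$ that follows the stones $j'$ on~$i'$ and $j''$ on~$i''$.
It is a single inference from two leaves, $L_{i'',j''}$ and an induction
clause. Its conclusion is
$\negp_{i',j'},\negr_{j'},\negp_{i'',j''},\negp_{i,j},r_j$.
\item For $j'\ne j$, let $D(j')$ be the subtree rooted at the query
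of~$r_{j'}$ that follows the stone $j'$ on~$i'$. It consists of a path,
querying $r_{j'},p_{i'',1},\ldots,p_{i'',m}$ and ending at~$P_{i''}$, whose
side branches are leaves or trees $D(j',j'')$. Its conclusion is
$\negp_{i',j'},\negp_{i,j},r_j$.
\item The whole tree $D$ consists of a path, querying
$p_{i',1},\ldots,p_{i',m}$ and ending at~$P_{i'}$, whose side branches are
the leaf $L_{i',j}$ and the trees $D(j')$. Its conclusion is $L_{i,j}$.
\end{enumerate}
We treat the three copies of~$D$ from left to right.
\begin{itemize}
\item Leave the copy for $s=2$ unchanged. Each $D(j',j'')$ is an input
derivation, so its conclusion is learned.
\item In the copy for $s=3$, replace each $D(j',j'')$ by a leaf labeled with
its conclusion. Each $D(j')$ becomes an input derivation, so its conclusion
is learned.
\item In the copy for $s=4$, replace each $D(j')$ by a leaf labeled with its
conclusion. Then $D$ becomes an input derivation, so $L_{i,j}$ is learned.
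\end{itemize}
Let $R$ be the result of doing this for all $2\le i\le n$ and all~$j$. The
subtrees involved lie above different outcomes, so they are disjoint.

\subsection*{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing a subtree by its conclusion preserves regularity and the
correctness of the remaining inferences. Each new leaf of~$R$ was learned in
the preceding copy of~$D$. Each old leaf that does not belong to
$\Stone(G,m)$ is a clause $L_{a,k}$ above an outcome of length~$t$, where
$t<a\le n$. This clause is learned above $\sigma_{a,4,k}$, which lies
further to the left by Lemma~\ref{lem:order}. Hence $R$ is a regRTI
refutation.

By~\eqref{eq:goon}, the Phase~1 part of~$T$ contains at most $1+4(n-1)\le4n$
searches for a stone. So it has at most $4nm$ queries and at most $4nm$
outcomes. By~(F1), above each outcome there are at most three queries of
Phase~2 and at most three subtrees for Phase~3. Each of these subtrees tests
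at most two vertices in succession, and so has size $O(m^2)$. Thus $T$, and
with it~$R$, has size $O(nm^3)=O(Nm^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider the induction clause for $i$ and the stones $j',j'',j$. Choose a
directed path from $i$ to the sink. Put $j$ on the vertices of this path,
$j''$ on~$i''$, and $j'$ on all other vertices, and let $j$ be the only blue
stone. The sources are red, the sink is blue, and $i$ is the only blue
vertex with two red predecessors. So this assignment falsifies the given
clause and no other clause of $\Stone(G,m)$. By soundness, every refutation
contains all $nm(m-1)^2$ induction clauses. Finally, $N\le 2n+1$, since each
vertex other than the sink is a predecessor of one of $1,\ldots,n$.
\end{proof}

The assumption $m\ge N$ was needed only to provide four stones, so the
construction works for every graph $G$ as soon as $m\ge4$. We have not
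addressed the question, raised in~\cite{BK}, of whether the refutations can
also be made greedy and unit-propagating.

\end{document}
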